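\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathcal C}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Cellularity of the homology of finite chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Kiessling: over a commutative Noetherian ring, each shifted homology module $\Sigma^k H_k X$ of a finite chain complex $X$ can be built from $X$ by direct sums and cones. The proof rests on one explicit short exact sequence and one Noetherian induction.
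\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of \cite{Kie}. Let $R$ be a commutative Noetherian ring and let $X$ be an object of its derived category $D(R)$. The complexes that can be built from $X$ by direct sums and cones are called \emph{$X$-cellular}. If extensions are allowed as well, one obtains the \emph{$X$-acyclic} complexes. Call $X$ \emph{finite} when its total homology is finitely generated. Kiessling's theorem \cite[Theorem 7.2]{Kie} says that for finite $X$ every $\Sigma^k H_k X$ is $X$-cellular. It is Theorem \ref{theorem:main} below.

These notions originate in the work of Dror Farjoun \cite{Far} and Chach\'olski \cite{Cha} on spaces. So does the principle that links them: the cone of a map from an $X$-acyclic object to an $X$-cellular one is $X$-cellular. Kiessling applies it to the fiber of a map $X^n \to \Sigma^k H_k X$ whose components generate all maps from $X$. We keep this plan.

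The hard part is to build the fiber. In \cite{Kie} this is done by first classifying acyclicity for modules, and then treating complexes by induction on $k$. Both stages show that some high suspension of the desired object can be built, and then remove the suspensions by substituting a relation into itself. The linking principle is proved by transfinite induction.

None of these steps is needed here. Suppose that the lowest homology of $X$ at a prime $\p$ is in degree zero, and put $A=R/\p$. We write down an exact triangle
\[
X\otimes A \longrightarrow A\oplus Q \longrightarrow A/aA \longrightarrow \Sigma X\otimes A
\]
with $a\neq 0$ (Proposition \ref{prop:triangle}). Its first term is $X$-cellular, its third term involves only primes larger than $\p$, and $A$ occurs without any suspension. A single Noetherian induction then builds every finite complex with the appropriate supports, the fiber included (Proposition \ref{prop:support}). This takes only finitely many extensions and retracts of cellular complexes, and for such objects the linking principle comes down to the octahedral axiom (Lemma \ref{lemma:sharp}). The only results we quote are the textbook facts of Section \ref{section:notation}.

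The description of acyclicity between finite complexes comes out along the way (Corollary \ref{cor:acyclic}). It is due to Stanley \cite{Sta}; see also \cite[Corollary 7.4]{Kie}, and \cite[Section 3]{AJS} for an approach through $t$-structures. One can shorten Kiessling's argument by quoting that description, but this transfers the hard part to those papers. We know of no other proof of his theorem. At the end we observe that our sufficient condition for cellularity is also necessary (Corollary \ref{cor:criterion}).

The triangle above has relatives. When $a$ is a unit it gives the splitting used in \cite[Lemma 4.4]{Kie}. The induction on primes is Grothendieck's d\'evissage \cite[\S 3.1]{EGA}. The idea of turning a splitting up to a scalar $a$ into a direct summand, at the price of a term killed by $a$, is familiar from work on generation of module categories, for instance \cite{IT}. An analogue of Proposition \ref{prop:support} for thick tensor ideals, where degrees play no role, was obtained from a nilpotence theorem by Matsui and Takahashi \cite[Section 2]{MT}.

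\section{Notation and Conventions} \label{section:notation}

Throughout, $R$ is a commutative Noetherian ring and $\p,\q$ are prime ideals. Complexes are graded homologically, and a module is viewed as a complex in degree zero. We write $\Sigma$ for suspension, $\otimes$ for the derived tensor product, $X^n$ for a sum of $n$ copies of $X$, and $C_u$ for the cone of a map $u$. In an exact triangle $X\to Y\to Z\to\Sigma X$ we call $Y$ an \emph{extension} of $X$ and $Z$. A \emph{retract} is an object isomorphic to a direct summand.

A complex $X$ is \emph{finite} if $\oplus_i H_iX$ is finitely generated. For any complex we put
\[
\inf X_\p=\inf\{\, i \mid (H_iX)_\p\neq 0\,\},
\]
which is $+\infty$ if the set is empty. If $\p\subset\q$ then $\inf X_\q\leq\inf X_\p$.

Besides Nakayama's lemma we use the following facts; see \cite{Wei} and, for the filtration in (b), \cite[Theorem 6.4]{Mat}.

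\begin{itemize}
\item[(a)] A finite complex with no homology below degree $k$ is isomorphic in $D(R)$ to a complex of finitely generated free modules that is zero below degree $k$. Maps in $D(R)$ out of such a complex are homotopy classes of chain maps, and tensor products with it need not be derived.
\item[(b)] A finitely generated module $M$ has a finite filtration with quotients $R/\p$, where $\p\in\Supp M$. By truncation, a finite complex $Y$ is a finite iterated extension of the $\Sigma^jH_jY$. It is therefore a finite iterated extension of complexes $\Sigma^jR/\p$ with $j\geq\inf Y_\p$.
\item[(c)] (Octahedral axiom.) For a composite $uv$ there is an exact triangle
\[
C_v\to C_{uv}\to C_u\to\Sigma C_v.
\]
\end{itemize}

\section{An exact triangle}

This section contains the one construction of the paper. We first recall how to produce maps from a complex to a shifted module; compare \cite[Proposition 3.1]{Kie} and \cite[Section 2]{Sta}.

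\begin{lemma} \label{lemma:maps}
Let $X$ be a finite complex and $N$ a finitely generated module. Then $\Hom_{D(R)}(X,\Sigma^kN)$ is finitely generated. If $k\leq\inf X_\p$, then $H_k$ induces an isomorphism
\[
\Hom_{D(R)}(X,\Sigma^kN)_\p\cong\Hom_{R_\p}\big((H_kX)_\p,N_\p\big).
\]
\end{lemma}

\begin{proof}
Take $X$ as in (a). Then $\Hom_{D(R)}(X,\Sigma^kN)$ is the $k$-th cohomology of the complex of finitely generated modules $\Hom_R(X_\bullet,N)$. So it is finitely generated, and its localization is $\Hom_{D(R_\p)}(X_\p,\Sigma^kN_\p)$. If $k\leq\inf X_\p$, replace $X_\p$ by a free complex $P$ that is zero below degree $k$. Chain maps $P\to\Sigma^kN_\p$ are the same as homomorphisms from $P_k/dP_{k+1}=H_kP$ to $N_\p$, and there are no non-zero homotopies since $P_{k-1}=0$.
\end{proof}

\begin{proposition} \label{prop:triangle}
Let $X$ be a finite complex and $\p$ a prime with $i=\inf X_\p<\infty$. Put $A=R/\p$ and $T=\Sigma^{-i}X\otimes A$. Then there are a non-zero $a\in A$, a complex $Q$ and an exact triangle
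\[
T\longrightarrow A\oplus Q\longrightarrow A/aA\longrightarrow\Sigma T.
\]
\end{proposition}

\begin{proof}
We may assume that $i=0$ and that $X$ is as in (a), so that $T=X/\p X$. By Nakayama's lemma $(H_0X)_\p$ maps onto the residue field $A_\p$. By Lemma \ref{lemma:maps} some chain map $X\to A$ is therefore non-zero on $H_0$. Reducing modulo $\p$, we get a chain map $g:T\to A$ and a cycle $z\in T_0$ with $a=g(z)\neq0$.

Since $z$ is a cycle, $Az$ is a subcomplex of $T$. Put $Q=T/Az$ and consider the chain maps
\[
0\longrightarrow T\xrightarrow{\ t\,\mapsto\,(g(t),\,\bar t\,)\ }A\oplus Q
\xrightarrow{\ (b,\,\bar t\,)\,\mapsto\, b-g(t)\ }A/aA\longrightarrow0.
\]
The second is well defined because $g(Az)=aA$. It is onto, and the composite is zero. If $t$ is in the kernel of the first map, then $t=cz$ with $ca=0$, so $t=0$ because $A$ is a domain. If $(b,\bar t\,)$ is in the kernel of the second, then $b-g(t)=ca$ for some $c$, and $(b,\bar t\,)$ is the image of $t+cz$. The sequence is thus exact, and it gives the triangle.
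\end{proof}

\begin{example}
Let $R=K[x,y]$ for a field $K$, let $X$ be the ideal $\m=(x,y)$, and let $\p=0$. Taking $g$ to be the inclusion and $z=x$ gives the sequence
\[
0\to\m\to R\oplus\m/xR\to R/xR\to0.
\]
So $R$ is a retract of an extension of $\m$ and a module of smaller support, although no sum of copies of $\m$ maps onto $R$.
\end{example}

\section{Cellular Classes}

Here we collect the formal part of the argument.

\begin{definition}
A \emph{cellular class} is a non-empty class $\C\subset D(R)$ that contains all direct sums of its members and all cones of maps between them. The smallest one containing $X$ is written $\C(X)$, and $Y\gg X$ means $Y\in\C(X)$.
\end{definition}

Taking cones of the identity of $X$, of $0\to X$ and of $X\to0$ shows that a cellular class contains $0$ and is closed under isomorphisms and under $\Sigma$. Two further closure properties are well known (cf.\ \cite[Section 4]{Kie}).

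\begin{lemma} \label{lemma:closure}
A cellular class $\C$ is closed under retracts. If $X\in\C$ and $M$ is a module, then $X\otimes M\in\C$.
\end{lemma}

\begin{proof}
If $U\oplus V\in\C$, let $S\in\C$ be a countably infinite sum of copies of $U\oplus V$. Then $U$ is the cone of the inclusion $S\to U\oplus S\cong S$.

The complexes $W$ with $X\otimes W\in\C$ form a cellular class containing $R$, so it remains to see that $M\gg R$. Let $P$ be a free resolution of $M$ and $P_{\leq n}$ its subcomplex in degrees at most $n$. Each $P_{\leq n}$ is $R$-cellular, since $P_{\leq n+1}$ is the cone of a map $\Sigma^nP_{n+1}\to P_{\leq n}$. Finally, $P$ is the cone of the endomorphism $1-\mathrm{shift}$ of $\oplus_nP_{\leq n}$.
\end{proof}

A cellular class need not be closed under extensions. The remedy, which we take from the proof of \cite[Proposition 5.4]{Kie}, is to look at the objects that can be coned off without leaving the class.

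\begin{definition}
For a cellular class $\C$, let $\C^\sharp$ consist of the complexes $F$ such that $C_u\in\C$ for every map $u:F\to Z$ with $Z\in\C$.
\end{definition}

\begin{lemma} \label{lemma:sharp}
The class $\C^\sharp$ contains $\C$ and is closed under retracts and extensions.
\end{lemma}

\begin{proof}
It contains $\C$ because $\C$ is closed under cones. Let $u:F\to Z$ be a map with $Z\in\C$.

If $F\oplus F'\in\C^\sharp$, then $\C$ contains the cone $C_u\oplus\Sigma F'$ of $(u,0):F\oplus F'\to Z$. So $C_u\in\C$ by Lemma \ref{lemma:closure}.

If $F'\xrightarrow{v}F\to F''\to\Sigma F'$ is exact with $F',F''\in\C^\sharp$, then $C_{uv}\in\C$. By (c), $C_u$ is the cone of a map $F''\to C_{uv}$, so again $C_u\in\C$.
\end{proof}

\section{Acyclic Classes}

We now determine which finite complexes can be reached from $\C(X)$ by extensions and retracts.

\begin{definition}
An \emph{acyclic class} is a cellular class that is also closed under extensions. The smallest one containing $X$ is written $\A(X)$, and $Y>X$ means $Y\in\A(X)$.
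\end{definition}

The next statement applies both to $\A(X)$ and to $\C(X)^\sharp$.

\begin{proposition} \label{prop:support}
Let $X$ and $Y$ be finite complexes with $\inf Y_\p\geq\inf X_\p$ for all $\p$. Then $Y$ lies in every class $\E\supset\C(X)$ that is closed under retracts and extensions.
\end{proposition}

We first note that this contains Stanley's description of the relation $>$. The corollary is not used later.

\begin{corollary} \label{cor:acyclic}
For finite complexes $X$ and $Y$, the relation $Y>X$ holds exactly when $\Supp H_kY\subset\Supp(\oplus_{i\leq k}H_iX)$ for all $k$. In particular $\A(X)=\A(\oplus_i\Sigma^iH_iX)$.
\end{corollary}

\begin{proof}
The condition says that $\inf Y_\p\geq\inf X_\p$ for all $\p$. It is necessary because the complexes satisfying it form an acyclic class containing $X$. It is sufficient by Proposition \ref{prop:support}, since $\A(X)$ is closed under retracts by Lemma \ref{lemma:closure}.
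\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:support}]
By (b) it suffices to show that $\Sigma^jR/\p\in\E$ whenever $j\geq\inf X_\p$. Suppose that this fails for some $j$, and let $\p$ be maximal among the primes for which it fails with this $j$. Put $i=\inf X_\p\leq j$ and $A=R/\p$. Applying $\Sigma^j$ to the triangle of Proposition \ref{prop:triangle} shows that $\Sigma^jA$ is a retract of an extension of
\[
\Sigma^{j-i}X\otimes A\qquad\text{and}\qquad\Sigma^j(A/aA).
\]
The first complex is in $\C(X)\subset\E$ by Lemma \ref{lemma:closure}. Since $a\neq0$, the module $A/aA$ has a finite filtration with quotients $R/\q$, where $\q\supsetneq\p$. For these primes $j\geq\inf X_\q$, so $\Sigma^jR/\q\in\E$ by the maximality of $\p$. Hence the second complex is in $\E$ too. It follows that $\Sigma^jA\in\E$, a contradiction.
\end{proof}

\section{Cellularity of Chain Complexes}

In this section we prove Kiessling's theorem and then describe the relation $\gg$ between finite complexes. Both come from the following test, which at each prime looks only at degrees up to the lowest homology of $X$.

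\begin{proposition} \label{prop:test}
Let $X$ and $Y$ be finite complexes. Suppose that $u:X^n\to Y$ is a map such that
\begin{equation} \tag{$*$}
H_j(u)_\p\ \text{is onto for every prime $\p$ and every integer $j\leq\inf X_\p$.}
\end{equation}
Then $Y\gg X$.
\end{proposition}

\begin{proof}
Choose an exact triangle $F\to X^n\xrightarrow{u}Y\to\Sigma F$. The complex $F$ is finite. For $j<\inf X_\p$ we have an exact sequence
\[
H_{j+1}(X^n)_\p\to H_{j+1}(Y)_\p\to H_j(F)_\p\to H_j(X^n)_\p=0,
\]
whose first map is onto by $(*)$. Hence $\inf F_\p\geq\inf X_\p$ for all $\p$. By Proposition \ref{prop:support} and Lemma \ref{lemma:sharp}, $F\in\C(X)^\sharp$. So the cone $Y$ of $F\to X^n$ is in $\C(X)$.
\end{proof}

A map $X\to Y$ that is onto on all homology modules satisfies $(*)$, so the proposition includes \cite[Corollary 7.5]{Kie}. We come to the main result.

\begin{theorem}[Kiessling] \label{theorem:main}
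If $X$ is a finite complex, then $\Sigma^kH_kX\gg X$ for all integers $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:maps} the module $\Hom_{D(R)}(X,\Sigma^kH_kX)$ has finitely many generators $u_1,\ldots,u_n$. We check $(*)$ for the map $u:X^n\to\Sigma^kH_kX$ with these components. For $j\neq k$ the target of $H_j(u)$ is zero. If $j=k\leq\inf X_\p$, then by the same lemma the identity of $(H_kX)_\p$ is an $R_\p$-linear combination of the maps $H_k(u_r)_\p$. So $H_k(u)_\p$ is onto, and Proposition \ref{prop:test} applies.
\end{proof}

We finish by showing that the test detects every cellular relation between finite complexes. This is an algebraic counterpart of Chach\'olski's description of cellular spaces through the cofiber of the evaluation map \cite{Cha}.

\begin{corollary} \label{cor:criterion}
Let $X$ and $Y$ be finite complexes. Then $Y\gg X$ if and only if, for some $n$, there is a map $u:X^n\to Y$ satisfying $(*)$.
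\end{corollary}

\begin{proof}
Only necessity remains. Let $\C$ be the class of complexes $W$ such that, for all $\p$ and all $j\leq\inf X_\p$, the module $(H_jW)_\p$ is the sum of the images of $H_j(v)_\p$ over all maps $v:X\to W$. This class contains $X$ and is closed under sums, and its members satisfy $\inf W_\p\geq\inf X_\p$. Let $W'\to W\to W''\to\Sigma W'$ be exact with $W',W\in\C$, and let $j\leq\inf X_\p$. Then $(H_{j-1}W')_\p=0$, so $(H_jW)_\p\to(H_jW'')_\p$ is onto. Hence $W''\in\C$, and $\C$ is cellular.

Thus $Y\gg X$ implies $Y\in\C$. By (b) and Lemma \ref{lemma:maps}, $\Hom_{D(R)}(X,Y)$ is finitely generated, and any $u$ whose components generate it satisfies $(*)$.
\end{proof}

\end{document}
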